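# Forward Sensitivity Analysis of the FitzHugh–Nagumo System: Global Convergence from a Few Observations

Claude

*Autonomous unpublished manuscript*

## Abstract

The forward sensitivity method (FSM) estimates the parameters of the FitzHugh–Nagumo (FHN) model from sparse data, but it can fail when a bifurcation separates the initial guess from the truth. We remove this dependence on the initial guess. We give a placement rule for at most four observations and a modified FSM iteration that converges linearly from every guess, for any input current, with an explicit noise bound. For small noise, subsequent FSM steps reach the global minimizer of the cost functional, which attains the Cramér–Rao covariance. The rule involves an explicit limit on the gap between paired observations, and we prove that this limit is sharp. It disappears when the potential is known to stay on an outer branch of the cubic. For constant input, any three samples of the potential taken before the same time limit determine both parameters, whereas no two samples do so for all parameter values.

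## 1 Introduction

Nerve cells, cardiac tissue and many chemical reactions are excitable, and a small change of parameters can move them from rest to sustained oscillation. This makes their parameters informative, and it also makes them hard to fit. A standard model of such behavior is the FHN system [1, 2],

$$
\dot v=F(v)-w+I(t),\qquad \tau\dot w=v+a-bw,\qquad F(v)=v-\tfrac13v^3. \tag{1}
$$

Here $v$ is the membrane potential and $w$ is the recovery variable. The time scale $\tau>0$ and the continuous input $I$ are known, and we seek $\alpha=(a,b)$.

Ahmed, San and Lakshmivarahan [3] estimated $\alpha$ from a few noisy observations of $(v,w)$ by the FSM [4], a Gauss–Newton iteration built on the forward sensitivities. Their experiments led them to conclude that the initial guess must have the same stability type as the truth. Following [5], they placed observations where the diagonal of the observability Gramian is large. This rule was developed further in [6], by a linearized analysis.

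Other approaches have guarantees of a different kind. The adaptive estimators of Rybalko and Fradkov [7] and of Nechaeva and Plotnikov [8] need only the potential and converge from any guess. However, they use a continuous record on an unbounded time interval and an excitation condition. Smoothing followed by one Newton step is efficient as the sampling becomes dense [9]. Talitckii and Peet [10] treat sparse data and prove local convergence. As for uniqueness, Sontag [11] showed that $2r+1$ generic experiments suffice for $r$ identifiable parameters of an analytic system. Local identifiability from discrete times is studied in [12], and the Lotka–Volterra problem with three data points in [13]. To our knowledge, no earlier FHN result gives convergence from an arbitrary guess with a fixed, finite number of observations.

In the present study, we prove such a result in the observational setting of [3].

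- Theorems 1 and 2 give global convergence, a global stability estimate and small-noise efficiency under one placement condition.
- Theorem 3 shows that three observations always suffice for a nonstationary trajectory with constant input. It also replaces the five generic potential samples of [11] by three arbitrary ones in an explicit interval, and three is minimal.
- Proposition 4 covers the experiment that failed in [3], at its original observation times.
- Theorems 5 and 6 treat varying inputs and show that our limit on the observation gap cannot be raised.

Several tools are borrowed. Restarting forecasts at the data comes from multiple shooting [14], and contrasting low and high levels recalls Wald's line fit [15]. Modifying a nonlinearity away from the true trajectory is common in observer design [16]. Riccati comparison and zero counting belong to disconjugacy theory [17]. Harrach [18] obtained global convergence from finitely many measurements in an elliptic problem by exploiting sign information. Our new observation is that the *exact* FHN forecast error is a positively weighted integral of a known expression in the parameter error, with weights bounded independently of the guess.

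## 2 Parameter Estimation Framework

Fix $B>0$ and let $\Theta=\mathbb R\times[0,B]$. The value $B=1$ covers all true parameters and initial guesses in [3]. The true parameter $\bar\alpha\in\Theta$ generates the trajectory $\bar x=(\bar v,\bar w)$. We observe

$$
z(t_i)=\bar x(t_i)+\xi_i,\qquad |\xi_i|_\infty\le\eta .
$$

The known initial state counts as an observation at $t=0$. For $N$ observations with independent $\mathcal N(0,\sigma^2)$ errors, one may take $\eta=\sigma\sqrt{2\ln(4N/\epsilon)}$ with probability at least $1-\epsilon$. We work with the exact flow throughout.

The forecast model is (1) unless stated otherwise. Its nonlinearity has slope at most $\mu=1$.

We also allow **clipping**. If $\bar v>\ell>0$ is known on a closed time interval, we may replace $F(v)$ there, for $v<\ell$, by its tangent line at $\ell$. The case $\bar v<-\ell$ is symmetric. The true trajectory still solves the clipped model, and the slope bound on that interval improves to $\mu=1-\ell^2$. Thus $\mu(t)$ is piecewise constant in general. Since the slope is bounded above, all forecasts exist for all later times.

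### 2.1 Forward sensitivities

Let $x=(v,w)$ be a forecast with parameter $\alpha\in\Theta$ and any starting state. Put $(p,q)=\bar x-x$ and $(\delta a,\delta b)=\bar\alpha-\alpha$. Subtracting the two systems gives, without approximation,

$$
\dot p=mp-q,\qquad \tau\dot q=p-bq+g,\qquad g=\delta a-\delta b\,\bar w . \tag{2}
$$

Here $m(t)\le\mu(t)$ is the mean slope of the nonlinearity between $v$ and $\bar v$. The usual sensitivity equation is (2) with $m=1-\bar v^2$ and $b=\bar b$. In both cases the forcing $g$ involves only the true trajectory.

On a window $[s,s']$, consider the adjoint system

$$
\dot\lambda_1=-m\lambda_1-\lambda_2/\tau,\qquad \dot\lambda_2=\lambda_1+b\lambda_2/\tau, \tag{3}
$$

with $(\lambda_1,\lambda_2)(s')=(0,1)$. Direct differentiation gives

$$
\frac{d}{dt}(\lambda_1p+\lambda_2q)=\frac{\lambda_2\,g}{\tau}. \tag{4}
$$

Let $y$ denote $\lambda_2$ in the extreme case $m=\mu$, $b=B$. We call the window **admissible** if $y>0$ on it. Define

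$$
L=\max_{s\le t\le s'}\frac1\tau\int_t^{s'}\exp\Big(\int_t^r\mu\Big)dr,
\qquad
T_*=\int_0^\infty\frac{d\rho}{\rho^2+(1+B/\tau)\rho+1/\tau}.
$$

For $B=1$ we have $T_*=\tau\ln\tau/(\tau-1)$, which is about $2.56$ for $\tau=10$.

**Lemma 1.** *On an admissible window, for all $m\le\mu$ and $b\in[0,B]$,*

$$
y\le\lambda_2\le1,\qquad 0<\lambda_1\le L\quad\text{on }[s,s').
$$

*If $\mu=1$, a window is admissible exactly when its length is less than $T_*$. If $\mu=1-\ell^2$ with $\ell^2\ge1+B/\tau+2/\sqrt\tau$, every window is admissible.*

*Proof.* Use the backward time $r=s'-t$. While $\lambda_2>0$, the ratio $\rho=\lambda_1/\lambda_2$ satisfies

$$
\frac{d\rho}{dr}=\rho^2+\Big(m+\frac b\tau\Big)\rho+\frac1\tau,\qquad \rho(0)=0,\qquad \frac{d\ln\lambda_2}{dr}=-\rho-\frac b\tau. \tag{5}
$$

Thus $\rho>0$ for $r>0$. By scalar comparison, $\rho\le\rho_*$, where $\rho_*$ is the solution for $m=\mu$, $b=B$. The last equation of (5) now gives $y\le\lambda_2\le1$, so $\lambda_2$ cannot vanish on the window. Variation of constants in the first equation of (3) gives $\lambda_1\le L$.

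The function $y$ first vanishes when $\rho_*$ blows up. For $\mu=1$ this happens at $r=T_*$. Under the condition on $\ell$, the right side of the equation for $\rho_*$ is nonpositive at $\tau^{-1/2}$. Hence $\rho_*\le\tau^{-1/2}$ for all $r$. ∎

### 2.2 Forecast error

Take two admissible windows $W_j=[s_j,s_j']$, $j=1,2$, with observations at their endpoints. The windows may share an endpoint. Let $y_j$ be their extreme weights and let $L$ be the larger of their two constants. Choose a level $c$ and any bound $R\ge|\bar w-c|$ on $W_1\cup W_2$. Set

$$
u=a-cb,\qquad \|\delta\alpha\|=|\delta u|+R|\delta b|,\qquad h=\frac{\tau}{\max_j|W_j|},
$$

and write $\phi_1=c-\bar w$ and $\phi_2=\bar w-c$.

Restart the forecast from $z(s_j)$. Let $e_j(\alpha)$ be the observed minus the predicted value of $w$ at $s_j'$. Since $g=\delta u+\delta b\,(c-\bar w)$, integrating (4) yields

$$
e_1=\kappa_1\delta u+\beta_1\delta b+\nu_1,\qquad e_2=\kappa_2\delta u-\beta_2\delta b+\nu_2, \tag{6}
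$$

where

$$
\kappa_j=\frac1\tau\int_{W_j}\lambda_2\,dt,\qquad \beta_j=\frac1\tau\int_{W_j}\lambda_2\phi_j\,dt.
$$

The remainder $\nu_j$ is the $w$-noise at $s_j'$ minus the scalar product of $\lambda(s_j)$ with the noise at $s_j$. By Lemma 1,

$$
0<\kappa_j\le1/h,\qquad |\beta_j|\le R\kappa_j,\qquad |\nu_j|\le(2+L)\eta. \tag{7}
$$

We update the parameters by

$$
u\leftarrow u+\frac h2(e_1+e_2),\qquad b\leftarrow\Pi\Big(b+\frac h{2R}(e_1-e_2)\Big), \tag{8}
$$

where $\Pi$ is the projection onto $[0,B]$. This is a projected FSM step in which the sensitivities $\kappa_j$ and $\beta_j$ are frozen at $1/h$ and $R/h$. It costs one forecast over each window.

### 2.3 Placement of observations

Define the **margin** of a placement by

$$
d=\min_{j=1,2}\frac1\tau\int_{W_j}\big(y_j\phi_j^+-\phi_j^-\big)\,dt,
$$

where $\phi^\pm=\max(\pm\phi,0)$. Lemma 1 gives $\beta_j\ge d$ for every $\alpha\in\Theta$.

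Our placement rule is $d>0$. It holds in particular when the windows are **separated**. By this we mean that $\bar w\le c$ on $W_1$, $\bar w\ge c$ on $W_2$, and $\bar w\not\equiv c$ on each. The margin is continuous in $c$, so a small error in the level is harmless.

**Theorem 1 (global convergence and stability).** *Suppose $d>0$, and put $K=(2+L)R/d$.*

*(i) For every initial guess $\alpha^0\in\Theta$ and every $\eta\ge0$, the iterates of (8) satisfy*

$$
\|\alpha^k-\bar\alpha\|\le\Big(1-\frac{hd}{R}\Big)^k\|\alpha^0-\bar\alpha\|+K\eta .
$$

*(ii) Every forecast $x$ with parameter $\alpha\in\Theta$ satisfies*

$$
\|\alpha-\bar\alpha\|\le K\max_{t\in\{s_1,s_1',s_2,s_2'\}}|x(t)-\bar x(t)|_\infty .
$$

*Proof.* (i) Put $\theta_1=u+Rb$ and $\theta_2=u-Rb$, so that $\|\delta\alpha\|=\max_j|\delta\theta_j|$. Before projection, (8) reads $\theta_j\leftarrow\theta_j+he_j$. By (6), the new error is

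$$
\Big[1-\frac h2\Big(\kappa_j+\frac{\beta_j}R\Big)\Big]\delta\theta_j-\frac h2\Big(\kappa_j-\frac{\beta_j}R\Big)\delta\theta_{3-j}-h\nu_j .
$$

By (7), the square bracket and $\frac h2(\kappa_j-\beta_j/R)$ are both nonnegative. Their sum is $1-h\beta_j/R\le1-hd/R$. The projection leaves $u$ fixed and does not increase $|\delta b|$. Therefore

$$
\|\delta\alpha^{k+1}\|\le(1-hd/R)\|\delta\alpha^k\|+h(2+L)\eta,
$$

and summing the geometric series proves (i).

(ii) Let $D$ be the maximum on the right. Integrating (4) shows that $|\kappa_1\delta u+\beta_1\delta b|$ and $|\kappa_2\delta u-\beta_2\delta b|$ are at most $(2+L)D$. In one of these two expressions the terms do not have opposite signs. Since $\kappa_j\ge\beta_j/R\ge d/R$, that expression is at least $(d/R)\|\delta\alpha\|$. ∎

No assumption was made about equilibria, limit cycles or their stability.

Part (ii) also certifies a fit. Its proof uses only that $x$ and $\bar x$ solve the forecast model, so their roles may be exchanged. Suppose the fitted trajectory has a positive margin, which is a computable condition. Then the true parameter lies within $K(\eta+\text{largest residual})$ of the fit.

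We now return to the ordinary FSM. Take any finite set of observations containing the window endpoints, with the others placed by any rule. Stack the data in $z$ and the forecasts from the known initial state in $X(\alpha)$. Let $H=DX$ be the stacked sensitivities. The cost functional and the FSM step are

$$
J(\alpha)=\frac{|z-X(\alpha)|_2^2}{2\sigma^2},\qquad \mathcal G(\alpha)=\alpha+(H^TH)^{-1}H^T\big(z-X(\alpha)\big).
$$

For exact data, Theorem 1(ii) gives $J(\alpha)\ge\|\alpha-\bar\alpha\|^2/(2\sigma^2K^2)$ on all of $\Theta$.

**Theorem 2 (efficiency).** *Suppose $d>0$ and $0<\bar b<B$. There are $r,\eta_0>0$, independent of $\alpha^0$, such that the following hold for $\eta\le\eta_0$.*

*(i) $J$ has a unique global minimizer $\hat\alpha$ in $\Theta$.*

*(ii) The FSM started at $\alpha^k$ converges to $\hat\alpha$ whenever $(1-hd/R)^k\|\alpha^0-\bar\alpha\|\le r/2$.*

*(iii) With $\bar H=H(\bar\alpha)$, we have $\hat\alpha=\bar\alpha+(\bar H^T\bar H)^{-1}\bar H^T\xi+O(\eta^2)$.*

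*For Gaussian noise, $(\hat\alpha-\bar\alpha)/\sigma$ therefore tends in law, as $\sigma\to0$, to $\mathcal N(0,(\bar H^T\bar H)^{-1})$. This is the Cramér–Rao covariance.*

*Proof.* Near $\bar\alpha$, clipping is inactive and $X$ is smooth. Differentiating Theorem 1(ii) shows that $\bar H$ has rank two. Hence $\mathcal G$ is smooth in $(\alpha,\xi)$ near $(\bar\alpha,0)$, where $\mathcal G=\bar\alpha$ and $D_\alpha\mathcal G=0$. For small $r$ and $\eta_0$, it is thus a contraction of the closed ball $U\subset\operatorname{int}\Theta$ of radius $r$ about $\bar\alpha$.

By Theorem 1(ii), $J$ is coercive and so has a global minimizer. Any global minimizer satisfies $|X(\alpha)-X(\bar\alpha)|_2\le2|\xi|_2$, and hence lies in $U$ for small $\eta_0$. Being a critical point of $J$, it is the unique fixed point of $\mathcal G$ in $U$. This proves (i).

If also $K\eta_0\le r/2$, Theorem 1(i) puts $\alpha^k$ in $U$, which proves (ii). The implicit function theorem gives (iii). ∎

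Large diagonal entries of the Gramian cannot by themselves give such a guarantee. If $\bar x$ rests at an equilibrium with $\bar w\ne0$, the sensitivity to $b$ is $-\bar w$ times the sensitivity to $a$. Both diagonal entries are then positive, but the Gramian is singular. What identifies the two parameters is a contrast in the level of $w$.

## 3 Results and Discussions

We now show how to meet the placement rule. Apart from Proposition 4, this section uses the unclipped model.

**Lemma 2.** *Let $W$ be a compact interval shorter than $T_*$.*

*(a) If $I$ is constant and $\bar x$ is not an equilibrium, then $\dot{\bar w}$ has at most one zero in $W$. If $I\in C^1$ and $\dot I$ has $n$ zeros in $W$, then $\dot{\bar w}$ has at most $n+2$.*

*(b) Suppose $\dot{\bar w}$ has at most $k$ zeros in $W$. If a solution with $\alpha\in\Theta$ has $v=\bar v$ at $k+4$ points of $W$, then $\alpha=\bar\alpha$ and $x=\bar x$. If $0\in W$ and $x(0)=\bar x(0)$, agreement at $k+2$ positive times in $W$ suffices.*

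*Proof.* In both parts, extend $m$ slightly beyond the right end of $W$. Lemma 1 then gives an adjoint solution with $\lambda_1,\lambda_2>0$ on $W$.

(a) Put $(P,Q)=\dot{\bar x}$, take $m=1-\bar v^2$ and $b=\bar b$, and let $Z=\lambda_1P+\lambda_2Q$. Differentiating (1) gives

$$
\dot Z=\lambda_1\dot I,\qquad \tau\dot Q=Z/\lambda_1-(\lambda_2/\lambda_1+\bar b)Q .
$$

By Rolle's theorem with an integrating factor, a zero of $Z$ lies strictly between any two zeros of $Q$. Likewise, a zero of $\dot I$ lies between any two zeros of $Z$. This gives the bound $n+2$. For constant $I$, two zeros of $Q$ force $Z\equiv0$, and then $Q\equiv P\equiv0$.

(b) Now let $Z=\lambda_1p+\lambda_2q$. By (2) and (4),

$$
\dot p=(m+\lambda_1/\lambda_2)p-Z/\lambda_2,\qquad \dot Z=\lambda_2g/\tau .
$$

Under either hypothesis, $Z$ has at least $k+3$ zeros. For the second hypothesis we use $p(0)=Z(0)=0$. Hence $g=\delta a-\delta b\,\bar w$ has $k+2$ zeros.

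If $\delta b\neq0$, then $\dot{\bar w}$ has $k+1$ zeros, a contradiction. So $\delta b=0$, and then $\delta a=0$. It follows in turn that $Z$, $p$ and $q$ vanish identically. ∎

### 3.1 Fixed input

**Theorem 3.** *Let $I$ be constant, let $\bar x$ not be an equilibrium, and take any times $0=t_0<t_1<t_2<t_3<T_*$.*

*(i) Let $D_i$ be the observed increment of $w$ from $t_{i-1}$ to $t_i$. Choose $j\in\{1,2\}$ maximizing $D_jD_{j+1}$, and let $c$ be the observed $w$ at $t_j$. Take the windows $[t_{j-1},t_j]$ and $[t_j,t_{j+1}]$, in this order if $D_j+D_{j+1}>0$ and reversed otherwise. For all sufficiently small $\eta$, the margin is bounded below by a positive constant. In particular, (8) converges to $\bar\alpha$ from every guess when the data are exact.*

*(ii) The values $\bar v(t_1),\bar v(t_2),\bar v(t_3)$ determine $\bar\alpha$ in $\Theta$. Any five values of $\bar v$ in an interval shorter than $T_*$ determine both $\bar\alpha$ and an unknown initial state.*

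*(iii) For any two times $0<t'<t''$, however large, the map $\alpha\mapsto(v(t'),v(t''))$ is not injective on $\Theta$.*

*Proof.* (i) Consider exact data first. By Lemma 2(a), $\dot{\bar w}$ has at most one zero in $[0,t_3]$. Hence the products $D_1D_2$ and $D_2D_3$ are not both negative, and no two increments both vanish.

Take any $j$ with $D_jD_{j+1}\ge0$. By symmetry, assume $\bar w(t_{j-1})\le c\le\bar w(t_{j+1})$. Suppose $\bar w(s)>c$ for some $s\in(t_{j-1},t_j)$. Then $\bar w$ has an interior maximum above $c$ on $[t_{j-1},t_j]$, and an interior minimum at most $c$ on $[s,t_{j+1}]$. This gives two zeros of $\dot{\bar w}$, which is impossible. Thus $\bar w\le c$ on the first window, and similarly $\bar w\ge c$ on the second. Since $\bar w$ is constant on neither, the windows are separated.

Small noise cannot select an index whose exact product is negative, and it cannot change the sign of $D_j+D_{j+1}$. It moves $c$ by at most $\eta$. So the margin stays bounded below.

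(ii) Apply Lemma 2(b) with $k=1$.

(iii) Let $(A,b)$ range over the rectangles $\mathcal D_\pm=(\pm[1,2])\times[B/3,2B/3]$. Put $a=A/\varepsilon^3$, $\tilde v=\varepsilon v$ and $\tilde w=\varepsilon^3w$. Then

$$
\varepsilon^2\dot{\tilde v}=-\tilde v^3/3-\tilde w+\varepsilon^2\tilde v+\varepsilon^3I,\qquad \tau\dot{\tilde w}=A-b\tilde w+\varepsilon^2\tilde v .
$$

The inequality $\frac{d}{dt}(v^2+\tau w^2)\le C+2|a||w|$ bounds $\tilde w$ on $[0,t'']$, uniformly in small $\varepsilon$. The cubic term then bounds $\tilde v$. Consequently $\tilde w$ is uniformly Lipschitz in time and tends uniformly to $Af(t,b)$, where

$$
f(t,b)=\frac1\tau\int_0^te^{-bs/\tau}ds .
$$

Fix $t>0$. On $[t-\varepsilon,t]$, outside any fixed neighborhood of the root of $\tilde v^3=-3\tilde w(t)$, the variable $\tilde v$ moves toward that root with speed of order $\varepsilon^{-2}$. Hence, uniformly on $\mathcal D_\pm$,

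$$
\Psi_\varepsilon(A,b):=-\tfrac{\varepsilon^3}{3}\big(v(t')^3,v(t'')^3\big)\longrightarrow A\big(f(t',b),f(t'',b)\big).
$$

The quantity $-\partial_b\ln f(t,b)$ is the mean of $s/\tau$ under the weight $e^{-bs/\tau}$ on $[0,t]$, so it increases strictly with $t$. The limit map is therefore injective on each rectangle, and its Jacobian has the sign of $-A$. For small $\varepsilon$, the map $\Psi_\varepsilon$ thus has degree $\mp1$ on $\mathcal D_\pm$ at the limiting image of the center.

If the two samples were injective on $\Theta$, then $\Psi_\varepsilon$ would be a continuous injection of the connected open set $\mathbb R\times(0,B)$. Such a map has the same local degree everywhere, a contradiction. ∎

Theorem 3 applies to both constant-input experiments of [3], which use $\tau=10$, $\bar\alpha=(0.15,0.35)$ and $\bar x(0)=(0,1)$. For $I=5$, with observations every 20 time units, the FSM in [3] went from $(0.2,0.2)$ to $(-0.930,-0.021)$. Clipping lets us keep those observation times.

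**Proposition 4.** *In this experiment with $I=5$, take $B=1$ and clip at $\ell=3/2$ for $t\ge1$. The windows $[0,20]$ and $[20,40]$ are admissible, and they are separated at $c=\bar w(20)$. Hence Theorems 1 and 2 apply, with $h=1/2$ and $R=5$, for every initial guess in $\mathbb R\times[0,1]$.*

*Proof.* The function $F(v)+5-(v+0.15)/0.35$ changes sign on $(1.6,1.7)$. So there is an equilibrium with $1.6<v^*<1.7$ and $5<w^*<5.3$.

While $0\le\bar v\le v^*$ and $|\bar w-1|\le0.1$, we have $\dot{\bar v}\ge3.9$ and $|\dot{\bar w}|\le0.16$. Therefore $\bar v$ reaches $v^*$ at a time $t_*<0.44$, and $|\bar w-1|<0.1$ until then.

Put $P=\bar v-v^*$ and $Q=w^*-\bar w$. Then

$$
\dot P=mP+Q,\qquad 10\dot Q=-P-0.35Q,
$$

with $m<-1.5$ when $P\ge0$. The wedge $0\le P\le Q$ is invariant. Indeed, away from its vertex, $\dot P=Q>0$ on $P=0$, and $\dot Q-\dot P=-(1.135+m)Q>0$ on $P=Q$.

For $t\ge t_*$ it follows that $\bar v>1.6$, which justifies the clipping. It also follows that $\bar w$ increases strictly and stays below $w^*$. Moreover $Q(20)\le4.4e^{-0.035\cdot19.5}<2.3$, so $\bar w(20)>2.7$. This proves separation and the bound $R=5$.

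Since $9/4>1.1+2/\sqrt{10}$, the proof of Lemma 1 gives $\rho_*\le10^{-1/2}<1/3$ at times $t\ge1$ in both windows. On the remaining interval $[0,1]$ we have $\mu=1$. There, blow-up would require a time of at least

$$
\int_{1/3}^\infty\frac{d\rho}{(\rho+1)(\rho+0.1)}=\frac{10}9\ln\frac{40}{13}>1 .
$$

Both windows are therefore admissible. ∎

The clipping uses prior information about the true potential, but it places no restriction on the dynamical regime of the guess.

### 3.2 Varying input

**Theorem 5.** *(i) For any continuous input, a placement with $d>0$ exists if and only if $\bar w$ is nonconstant. If $\bar w$ is constant, even the complete trajectory does not determine $\bar\alpha$.*

*(ii) Suppose $I\in C^1$ and $\dot I$ has $n$ zeros in $[0,T]$, where $T<T_*$. Any $n+4$ values of $\bar v$ in $(0,T]$ determine $\bar\alpha$. Any $2n+6$ observation times in $(0,T]$, together with $t=0$, contain three consecutive times that give separated windows.*

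*Proof.* (i) If $\bar w$ takes two values, choose $c$ strictly between them and take short windows at the corresponding times. If $\bar w$ is constant, one of $\phi_1,\phi_2$ is nonpositive, so $d\le0$. In that case all parameters $(\bar a+\theta\bar w,\bar b+\theta)$ produce the same trajectory.

(ii) By Lemma 2(a), $\dot{\bar w}$ has at most $n+2$ zeros. Lemma 2(b) gives the first claim. For the second, group the $2n+6$ gaps into $n+3$ adjacent pairs. One pair has no zero of $\dot{\bar w}$ in its interior, so $\bar w$ is strictly monotone there. Its two gaps are separated at their common value of $\bar w$. ∎

The good pair need not be known. Run (8) on each pair, choosing the level and order as in Theorem 3(i), and keep the iterate with the smallest $J$. For small noise, the good pair yields a residual of size $O(\eta)$ plus a geometrically decaying term. Theorem 1(ii) then gives an error of the same order for the selected iterate. For the ramp input of [3] we have $n=0$, so six observations suffice for the iteration, and four potential samples suffice for uniqueness.

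Finally, we show that no method can extend the guarantee for separated windows beyond $T_*$. The construction uses the known fact that fast forcing lowers the effective slope of the cubic [19].

**Theorem 6 (sharpness of $T_*$).** *Let $\Delta>T_*$ and $\bar b\in[0,B)$. There is a smooth input for which the solutions starting at the origin with parameters $(0,\bar b)$ and $(0,B)$ coincide at every multiple of $\Delta$. Yet $[\Delta,2\Delta]$ and $[0,\Delta]$ are separated at $c=0$.*

*Proof.* **Step 1: a coefficient for which positivity fails.** Fix $T_*<r_1<r_2<r_3<\Delta$. Choose $A\in C_c^\infty(r_1,\Delta)$ so that $m_0=1-A^2/2\le-M$ on $[r_2,r_3]$.

Solve (3) with $m=m_0$, $b=B$ and $\lambda(r_1)=(0,1)$. Then $\lambda_2$ vanishes at $r_1-T_*>0$. For $t>r_1$, the ratio $\zeta=-\lambda_1/\lambda_2$ is nonnegative and satisfies

$$
\dot\zeta=\zeta^2-(m_0+B/\tau)\zeta+1/\tau .
$$

For large $M$ it blows up before $r_3$. So $\lambda_2$ has two zeros in $(0,\Delta)$. By Sturm's separation theorem, the second component of every nonzero solution of (3) changes sign in $(0,\Delta)$.

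Let $\Phi$ be the propagator of the homogeneous system (2) with these coefficients, and put $\gamma(t)=\Phi(\Delta,t)(0,1)^T$. Every nonzero linear functional of $\gamma(t)$ is such a second component. The convex cone

$$
\Big\{\int_0^\Delta\gamma\psi\,dt:\ 0\le\psi\in C_c^\infty(0,\Delta)\Big\}
$$

therefore lies in no closed half-plane, and so it equals $\mathbb R^2$.

Choose such a test function $\psi_0$ with $\psi_0\ge1$ on the support of $A$. Choose three more, $\psi_1,\psi_2,\psi_3$, so that the points $\int\gamma(\psi_0+\psi_i)$ form a triangle with $0$ in its interior. For $\theta$ in the probability simplex, let $\psi_\theta=\psi_0+\sum_i\theta_i\psi_i$.

**Step 2: realization by an input.** On $[0,\Delta]$ define

$$
\bar w=\varepsilon\psi_\theta+\frac{\varepsilon^2}{\tau}A\sin\frac t{\varepsilon^2},\qquad \bar v=\tau\dot{\bar w}+\bar b\bar w,\qquad I=\dot{\bar v}-F(\bar v)+\bar w .
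$$

These functions solve (1) with parameter $(0,\bar b)$, and they vanish near $0$ and $\Delta$. For small $\varepsilon$ we have $\bar w\ge0$, $\bar w\not\equiv0$ and $\bar v=A\cos(t/\varepsilon^2)+O(\varepsilon)$.

Compare this solution with the one for $(0,B)$. In (2), $g=(B-\bar b)\bar w=O(\varepsilon)$. The inequality $\frac d{dt}(p^2+\tau q^2)\le2p^2+2qg$ gives $(p,q)=O(\varepsilon)$. Hence

$$
m=1-A^2\cos^2(t/\varepsilon^2)+O(\varepsilon),
$$

and $\int_0^t(m-m_0)\to0$ uniformly in $t$ and $\theta$.

After the substitution $p=\tilde p\exp(\int_0^tm)$, the coefficients of the homogeneous system involve $m$ only through this integral. The propagators therefore converge uniformly to $\Phi$, and

$$
\frac{\tau}{\varepsilon(B-\bar b)}\,(p,q)^T(\Delta)\longrightarrow\int_0^\Delta\gamma\psi_\theta\,dt
$$

uniformly in $\theta$.

The limit is an affine bijection from the simplex onto a triangle with $0$ in its interior. By the stability of the Brouwer degree, for small $\varepsilon$ some $\theta$ gives $p(\Delta)=q(\Delta)=0$. Both solutions are then at the origin at time $\Delta$.

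Extend the input by $I(t+\Delta)=-I(t)$. Since $F$ is odd and $a=0$, both solutions satisfy $x(t+\Delta)=-x(t)$. This proves both claims. ∎

## 4 Concluding Remarks

We have shown that the FHN parameters can be recovered from a few observations without a good initial guess. One admissible window is placed where the recovery variable is low, and another where it is high. The iteration (8) then reduces the error geometrically on the whole strip $\Theta$, down to a level proportional to the noise. The same-regime requirement found in [3] is thus a feature of the unmodified iteration. Such a placement exists whenever the complete trajectory determines the parameters.

The results have limits. The iteration uses both state variables, as in [3]; for the potential alone we prove uniqueness only. The constant $K$ is a worst-case bound, and it is large when the windows have little contrast in $w$. We have not shown that the noise level $\sigma=0.1$ used in [3] is small enough for Theorem 2, and we report no numerical experiments. Finally, $T_*$ is sharp over all inputs, and a larger limit may hold for constant inputs.
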